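\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Direct Construction of Non-Rational Adjoint Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bhaskhar's theorem that, for every $n$, there is a quadratic form $q_n$ in the $n$-th power of the fundamental ideal whose adjoint group $\PSO(q_n)$ is not R-trivial, and hence not stably rational. The form and the offending similarity factor are written down explicitly. Beyond Merkurjev's formula for R-equivalence classes, only textbook facts are used. No earlier example of a non-rational group or of a norm obstruction is quoted.
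\end{abstract}

\section{Introduction}
A connected linear algebraic group in characteristic $0$ becomes a rational variety over an algebraic closure, but it need not be rational over its ground field. Adjoint simple groups were once conjectured to be always rational (\cite{PR}, p.~426). Merkurjev \cite{ME} disproved this. He computed the R-equivalence classes of adjoint classical groups and found $6$-dimensional forms $q$ of non-trivial discriminant for which $\PSO(q)$ is not stably rational. Gille \cite{GI} then found $8$-dimensional examples of trivial discriminant.

These are the cases $n=1$ and $n=2$ of the problem of finding a field $k_n$ and an anisotropic form $q_n$ over it such that
\begin{enumerate}
\item $q_n$ lies in $I^n(k_n)$;
\item $\PSO(q_n)(k_n)/R\neq\{1\}$, so that $\PSO(q_n)$ is not stably rational over $k_n$.
\end{enumerate}

Bhaskhar \cite{BH} solved the problem for all $n$ by a recursion starting from Merkurjev's example. The recursive step uses transfers, a Sylow argument, the pure subform theorem and a norm identity for biquadratic extensions. Archita and Becher \cite{AB} later gave examples of smaller dimension, namely $2(2^n-1)$ for $n\geq 3$. They follow Gille's method, which combines forms over iterated Laurent series fields with a triquadratic extension in which a certain identity of norm groups fails. Such extensions are due to Tignol \cite{TI}, to Shapiro, Tignol and Wadsworth \cite{STW}, and to Sivatski, whose results are quoted in (\cite{AB}, Sec.~5). A recent construction is in \cite{BR}.

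This paper also follows Gille's method, and its forms are sums of three scaled Pfister forms, like those produced by Bhaskhar's recursion. What it contributes is a short proof of each half of the method. For the generic triquadratic extension, the norm obstruction follows from unique factorization of Laurent polynomials (Lemma \ref{tri}). Over Laurent series fields, Scharlau's norm principle lets us work with a similarity factor over an unramified extension, so that we never have to determine which ramified extensions split the form (Proposition \ref{hyp}). Distinguishing odd from even ramification is an idea taken from (\cite{BH}, Prop.~5.2) and (\cite{AB}, Sec.~6). None of the results of those papers is used.

\section{Notations and Conventions}
Fields have characteristic $0$ and quadratic forms are non-degenerate. We write $W(k)$ for the Witt ring of $k$ and $I^n(k)$ for the $n$-th power of its fundamental ideal. An extension \emph{splits} a form if the form becomes hyperbolic over it. For a form $q$ of even dimension over $k$,
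\begin{itemize}
\item $\PSO(q)$ is the identity component of its group of projective similitudes;
\item $G(q)=\{a\in k^\times \mid aq\cong q\}$;
\item $\Hyp(q)$ is the group generated by the $N_{l/k}(l^\times)$, where $l/k$ is finite and splits $q$;
\item $H(q)=\Hyp(q)k^{\times2}$.
\end{itemize}

The field $K=k((x_1))\cdots((x_m))$ has a henselian valuation $v$ with value group $\Z^m$ and residue field $k$. Each $f\in K^\times$ is uniquely of the form
\[f=s(f)\,x^{v(f)}(1+\epsilon),\qquad s(f)\in k^\times,\quad v(\epsilon)>0,\]
and $1+\epsilon$ is a square by Hensel's lemma. The \emph{leading coefficient} $s:K^\times\to k^\times$ is a homomorphism which is the identity on $k^\times$. We put $V=\Z^m/2\Z^m$. For $\alpha\in V$, the monomial $x^\alpha$ is well defined up to squares. For a finite extension $l/k$, we put $K_l=K\otimes_k l=l((x_1))\cdots((x_m))$ and use the same letters $v,s$ over $K_l$.

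\section{Merkurjev's formula for R-equivalence classes}
Two $k$-points of a connected linear algebraic group are \emph{R-equivalent} if some $k$-rational map from the affine line to the group takes these values at $0$ and $1$. If the group is stably rational over $k$, then there is only one class (\cite{CS}; see also \cite{ME}, Prop.~1).

\begin{theorem}[Merkurjev, \cite{ME}, Thm 1]\label{formula}
For a form $q$ of even dimension over $k$,
\[\PSO(q)(k)/R\cong G(q)/H(q).\]
\end{theorem}

Our task is therefore to exhibit an element of $G(q_n)$ outside $H(q_n)$.

\section{Lemmata}
The first three lemmas are textbook facts. In the second and third, $K=k((x_1))\cdots((x_m))$.

\begin{lemma}[Scharlau's norm principle, \cite{LA}, Chap.~VII, Sec.~4]\label{scharlau}
If a finite extension $L/E$ splits a form $Q$ over $E$, then $N_{L/E}(L^\times)\subseteq G(Q)$.
\end{lemma}

\begin{lemma}[Springer, \cite{LA}, Chap.~VI, Sec.~1, applied $m$ times]\label{springer}
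Let $Q=\perp_{\alpha\in V}x^\alpha q_\alpha$ over $K$, where the $q_\alpha$ are forms over $k$, possibly zero. Then $Q$ determines the classes $q_\alpha\in W(k)$, and $Q$ is anisotropic if all the $q_\alpha$ are.
\end{lemma}

\begin{lemma}[Hensel, Ostrowski, \cite{EP}, Secs.~3.3 and 4.1]\label{ostrowski}
Let $L/K$ be finite. Then $v$ extends uniquely to $L$, and the extension is henselian. If it has residue field $l$ and value group $\Delta$, then $L$ contains $K_l$, with the same residue field, and $[L:K_l]=[\Delta:\Z^m]$.
\end{lemma}

Now let $F$ be any field of characteristic $0$, and let $M=F(\lambda,z_1,z_2,z_3)$ be the rational function field in four variables. Let $\sigma_i$ be the $F$-automorphism which sends $z_i$ to $\lambda/z_i$ and fixes the other three variables. The $\sigma_i$ generate a group $\mathcal G\cong(\Z/2)^3$. Put
\[b_i=\tfrac12(z_i+\lambda/z_i),\qquad a_i=b_i^2-\lambda=\left(\tfrac12(z_i-\lambda/z_i)\right)^2,\qquad k_0=F(\lambda,b_1,b_2,b_3).\]
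Then $\mathcal G$ fixes $k_0$ and $M=k_0(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$. Hence $[M:k_0]=8$, and $k_0$ is the fixed field of $\mathcal G$. The element $\lambda=b_i^2-a_i$ is a norm from each $k_0(\sqrt{a_i})$.

\begin{lemma}[Triquadratic norms]\label{tri}
$\lambda\notin N_{M/k_0}(M^\times)\,k_0^{\times2}$.
\end{lemma}

\begin{proof}
Write $N=N_{M/k_0}$. The group $\mathcal G$ acts on the unique factorization domain $B=F[\lambda^{\pm1},z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}]$ and permutes its monomials. A unit of $B$ is a monomial times a constant $c\in F^\times$. Since $N(c)=c^8$, $N(\lambda)=\lambda^8$ and $N(z_i)=\lambda^4$, norms of units lie in $k_0^{\times2}$.

\medskip
\textbf{Claim} : \emph{If $0\neq P\in B$ and $\sigma(P)=\varepsilon P$ for a unit $\varepsilon$ and some $\sigma\neq1$ in $\mathcal G$, then $N(P)\in k_0^{\times2}$.}

Four subgroups of order $4$ in $\mathcal G$ do not contain $\sigma$, while each $z_i$ is fixed by only one subgroup of order $4$. So we may write $\mathcal G=A\times\langle\sigma\rangle$, where $A$ fixes none of the $z_i$. Put $N_A(f)=\prod_{\tau\in A}\tau(f)$. Then $N_A(z_i)=\lambda^2$ for every $i$.

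As $\sigma^2=1$, we have $\varepsilon\,\sigma(\varepsilon)=1$. The coefficient of $\varepsilon$ is therefore $\pm1$, and so $N_A(\varepsilon)=\lambda^d$ for some $d\in\Z$. Applying $N_A$ to $\varepsilon\,\sigma(\varepsilon)=1$ gives $\lambda^{2d}=1$, so $N_A(\varepsilon)=1$. Thus $w=N_A(P)$ is fixed by $\sigma$ as well as by $A$. Hence $w\in k_0$ and $N(P)=w\,\sigma(w)=w^2$, which proves the claim.

\medskip
Suppose that the lemma is false. By factoring in $B$, we can write
\[\lambda=c^2N(P_1)\cdots N(P_r)\]
with $c\in k_0^\times$ and each $P_j$ irreducible. Take $r$ minimal. Then $r\geq1$, as $\lambda$ is not a square in $M$. By the claim and minimality, the eight conjugates of $P_1$ are pairwise non-associate. No $P_j$ with $j>1$ is associate to one of them, for otherwise $N(P_1)N(P_j)\in k_0^{\times2}$, against minimality. So $P_1$ occurs to an odd power on the right. This is impossible, because $\lambda$ is a unit of $B$.
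\end{proof}

\section{Hyp groups over Laurent series fields}
Let $k$ be a field and $K=k((x_1))\cdots((x_m))$ with $m\geq1$. Let $Q=\perp_{\alpha\in V}x^\alpha q_\alpha$ be a form of even dimension over $K$, with the $q_\alpha$ defined over $k$. Call a pair $(l,u)$, where $l/k$ is finite and $u\in l^\times$, \emph{admissible} if there is a \emph{non-zero} $\gamma\in V$ such that
\begin{equation}\label{shift}
q_{\alpha+\gamma}=u\,q_\alpha\ \text{ in } W(l)\qquad\text{for all }\alpha\in V.
\end{equation}

\begin{proposition}\label{hyp}
The group $k^\times\cap H(Q)$ is contained in the group $C$ generated by $k^{\times2}$ and the norms $N_{l/k}(u)$ of admissible pairs $(l,u)$.
\end{proposition}

\begin{proof}
Since $s$ is a homomorphism which is the identity on $k^\times$, it suffices to show that $s(N_{L/K}(y))\in C$ whenever $L/K$ is finite, $L$ splits $Q$ and $y\in L^\times$. Take $l$ and $\Delta$ as in Lemma \ref{ostrowski}, and put
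\[e=[L:K_l],\qquad \nu=N_{L/K_l}(y),\qquad u=s(\nu),\qquad \gamma=v(\nu)\bmod 2\Z^m.\]
Then $\nu\in ux^\gamma K_l^{\times2}$, so $s(N_{L/K}(y))\in N_{l/k}(u)k^{\times2}$. We must show that $N_{l/k}(u)\in C$.

\medskip
\textbf{Case I : $\gamma\neq0$.} By Lemma \ref{scharlau}, $ux^\gamma Q\cong Q$ over $K_l$. Lemma \ref{springer} turns this into \eqref{shift}, so $(l,u)$ is admissible.

\medskip
\textbf{Case II : $\gamma=0$ and $e$ is odd.} Replacing $y$ by $x_1y$ multiplies $\nu$ by $x_1^e$. This does not change $u$, and it puts us in Case I.

\medskip
\textbf{Case III : $\gamma=0$ and $e$ is even.} As $\Delta/\Z^m$ has order $e$, there is $w\in L^\times$ with $v(w)\notin\Z^m$ and $2v(w)\in\Z^m$. The fields $L$ and $K_l$ have the same residue field, so there is $a\in K_l^\times$ such that $a/w^2$ is a unit with residue $1$. Then $v(a)\notin2\Z^m$, and $a$ is a square in $L$ by Hensel's lemma. So $\nu$ is a norm from $K_l(\sqrt a)$, say $\nu=b^2-ac^2$ with $b,c\in K_l$. The terms $b^2$ and $ac^2$ have different values. Since $v(\nu)\in2\Z^m$, the smaller value is that of $b^2$. Hence $u=s(b)^2$ and $N_{l/k}(u)\in k^{\times2}$.
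\end{proof}

\section{An explicit construction}
Keep $k_0$, $M$, $\lambda$ and the $a_i$ from Section 4, and fix $n\geq2$. Let $K$ be the iterated Laurent series field over $k_0$ in the $3n$ variables $x_{i,j}$, where $1\leq i\leq3$ and $0\leq j\leq n-1$, taken in any order. Define
\begin{equation}\label{form}
Q=\mathop{\perp}_{i=1}^{3}\; x_{i,0}\,\langle1,-a_i\rangle\otimes\langle1,x_{i,1}\rangle\otimes\cdots\otimes\langle1,x_{i,n-1}\rangle .
\end{equation}

\begin{theorem}\label{explicit}
The form $Q$ is anisotropic of dimension $3\cdot2^n$, it lies in $I^n(K)$, and $\lambda\in G(Q)\setminus H(Q)$.
\end{theorem}

\begin{proof}
Each of the three summands is a scaled $n$-fold Pfister form, so $Q\in I^n(K)$. Since $\lambda=b_i^2-a_i\in G(\langle1,-a_i\rangle)$ for each $i$, we have $\lambda\in G(Q)$.

Let $e_{i,j}$ be the basis vector of $V$ corresponding to $x_{i,j}$. Let $V_i$ be the span of $e_{i,1},\ldots,e_{i,n-1}$, and put $S_i=e_{i,0}+V_i$. In the notation of Section 5, $q_\alpha=\langle1,-a_i\rangle$ for $\alpha\in S_i$, and $q_\alpha=0$ outside $S_1\cup S_2\cup S_3$. By Lemma \ref{springer}, $Q$ is anisotropic.

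By Proposition \ref{hyp} and Lemma \ref{tri}, it remains to show that $N_{l/k_0}(u)\in N_{M/k_0}(M^\times)$ for every admissible pair $(l,u)$. If all three $a_i$ are squares in $l$, then $M$ embeds in $l$ over $k_0$ and we are done.

Otherwise, let $\gamma\neq0$ satisfy \eqref{shift}, and let $i$ be any index with $a_i\notin l^{\times2}$. Since $e_{i,1}\in V_i$, we can choose $\alpha\in S_i$ such that $\alpha+\gamma$ has $e_{i,1}$-coordinate $1$. Now $q_{\alpha+\gamma}=u\langle1,-a_i\rangle\neq0$ in $W(l)$, so $\alpha+\gamma$ lies in some $S_j$. Its $e_{i,1}$-coordinate forces $j=i$. Therefore
\[\gamma\in V_i\qquad\text{and}\qquad \langle1,-a_i\rangle\cong u\langle1,-a_i\rangle\ \text{ over } l.\]
The spaces $V_1,V_2,V_3$ meet pairwise in $0$ and $\gamma\neq0$, so there is only one such index $i$. Thus $M$ embeds in $l(\sqrt{a_i})$ over $k_0$. The isometry shows that $u$ is a norm from $l(\sqrt{a_i})$. By transitivity of norms, $N_{l/k_0}(u)\in N_{M/k_0}(M^\times)$.
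\end{proof}

\section{Conclusion}

\begin{theorem}\label{main}
Let $F$ be a field of characteristic $0$ and let $n\geq1$. There are a purely transcendental extension $k_n/F$ and an anisotropic form $q_n\in I^n(k_n)$ with $\PSO(q_n)(k_n)/R\neq\{1\}$. In particular, $\PSO(q_n)$ is not stably rational over $k_n$.
\end{theorem}

\begin{proof}
As $I^2\subseteq I$, we may assume $n\geq2$. Let $k_n=k_0(x_{i,j})\subset K$, and let $q_n$ be given by \eqref{form} over $k_n$. It is anisotropic because $Q$ is, and as before $q_n\in I^n(k_n)$ and $\lambda\in G(q_n)$. If a finite extension $L/k_n$ splits $q_n$, then $L\otimes_{k_n}K$ is a product of fields splitting $Q$. Hence $H(q_n)\subseteq H(Q)$, and $\lambda\notin H(q_n)$ by Theorem \ref{explicit}. Now apply Theorem \ref{formula}.
\end{proof}

This completes the proof. The two remarks below show that Proposition \ref{hyp} also handles recursive constructions.

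\begin{remark}
If Merkurjev's example is taken as known, as it is in \cite{BH}, then Lemma \ref{tri} and Section 6 can be replaced by the following. Let $q\in I^n(k)$ be anisotropic, let $\mu\in G(q)\setminus H(q)$, and put
\[Q=q\otimes\langle1,x_1,x_2,x_3\rangle\quad\text{over}\quad k((x_1))((x_2))((x_3)).\]
Then $Q$ is anisotropic and lies in $I^{n+1}$. Let $e_1,e_2,e_3$ be the standard basis of $V$. No non-zero translation preserves the set $\{0,e_1,e_2,e_3\}$, so \eqref{shift} forces $l$ to split $q$. Thus $C\subseteq H(q)$ and $\mu\in G(Q)\setminus H(Q)$, and one can iterate. These forms are tensor products of two even-dimensional forms. The introduction of \cite{AB} notes that no example of this shape had been confirmed.
\end{remark}

\begin{remark}
Bhaskhar's own recursive step (\cite{BH}, Thm~6.1) follows as well. There $q=\sum_{i=1}^m c_ip_i$ in $W(k)$, with $c_i\in k^\times$ and $n$-fold Pfister forms $p_i$, and
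\[Q=q\perp t_1p_1\perp\cdots\perp t_mp_m\quad\text{over}\quad k((t_1))\cdots((t_m)).\]
Since $Q=\sum p_i\otimes\langle c_i,t_i\rangle$ in the Witt ring, the only assertion that is not immediate is $k^\times\cap H(Q)\subseteq H(q)$.

Use the variables $x_i=t_i/c_i$, so that $q_0=q$ and $q_{e_i}=c_ip_i$. Let $(l,u)$ be admissible. If $l$ splits $q$, then $N_{l/k}(u)\in H(q)$. If not, \eqref{shift} forces $\gamma=e_i$ for some $i$, and then $l$ splits every $p_j$ with $j\neq i$. So $q=c_ip_i=uc_ip_i$ in $W(l)$, and $p_i$ represents $u$ over $l$. Then some binary subform $\langle1,d\rangle$ of $(p_i)_l$ represents $u$, so $u$ is a norm from $l(\sqrt{-d})$. Over this field the Pfister form $p_i$ is isotropic, hence hyperbolic, and so $q$ is split. Again $N_{l/k}(u)\in H(q)$, and Proposition \ref{hyp} gives the assertion.
\end{remark}

\end{document}
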